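\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Remark}{Remark}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\bn}{\mathbf n}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bG}{\overline\Gamma}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Homologically trivial actions on rational homology 3--spheres]
{The Finite Groups Acting Freely and Homologically Trivially on Rational Homology 3--Spheres}
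\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite groups have a free, homologically trivial action on a rational homology 3--sphere. Besides the central quotients of spherical groups there are two families, singled out by explicit conditions on units in cyclic group rings. A conjecture of Adem and Hambleton follows, in a stronger form.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Cooper and Long \cite{CL}, every finite group acts freely on some rational homology 3--sphere. Far fewer groups can do so \emph{homologically trivially}, that is, with trivial action on integral homology. Suppose that $G$ acts in this way on $M$, and let $A$ be the sum of the $p$--primary parts of $H_1(M;\bZ)$ for the primes $p$ dividing $|G|$. Dividing $\pi_1(M/G)$ by the kernel of $\pi_1(M)\to A$ gives a central extension
$$1\to A\to Q\to G\to 1,$$
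which we call the \emph{extension of the action}. Adem and Hambleton \cite[Theorem A]{AH} proved that $A$ is cyclic and that $Q$ has periodic cohomology of period two or four. In the basic examples $Q$ is \emph{spherical}, meaning that it acts freely and orthogonally on $\bS^3$, and $M$ is the lens space $\bS^3/A$. In this article we find all the extensions that occur.

Let $\bn=(n_0,n_1,n_2,n_3)$ be pairwise coprime odd positive integers, with product $n$. Let $C=C_0\times C_1\times C_2\times C_3$, where $C_a=\la t_a\ra$ has order $n_a$, and put $t=t_0t_1t_2t_3$. Throughout, $\{i,j,k\}=\{1,2,3\}$. The quaternion group $Q(8)$, with standard generators $q_1,q_2,q_3$ and central involution $z$, acts on $C$ as follows: $q_i$ centralizes $C_0C_i$ and inverts $C_jC_k$. Define
$$\Gamma(\bn)=C\rtimes Q(8),\qquad \bG(\bn)=\Gamma(\bn)/\la z\ra .$$
In Milnor's notation \cite{Mi57}, $\Gamma(\bn)=Q(8n_1,n_2,n_3)\times\bZ/n_0$.

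Let $W$ be the group of order eight which acts on $C$ by inverting an even number of the four factors. Put $\eta_a=t_a+t_a^{-1}$ and $R_{ab}=\bZ[\eta_a,\eta_b]$. We write $u|_{ab}$ and $u|_a$ for the images of $u\in\bQ C$ under projection to $C_aC_b$ and to $C_a$. An element of the integral group ring of a cyclic group is a \emph{Swan unit} if its value at every nontrivial character is an algebraic unit. For odd $m$, let $m^*=\pm m\equiv1 \pmod 4$. Consider the following conditions, each required for all $i,j,k$.

\begin{enumerate}
\item[(C1)] The ideal $(t-1)^2\bZ C$ has a $W$--invariant generator $\Phi$ such that $\Phi|_{0i}=\eta_i-\eta_0$ and $\Phi|_{ij}$ is a square modulo $4$ in $R_{ij}$.
\item[(C2)] The integer $(n_jn_k)^*$ is a square modulo $n_i$, and is the augmentation of a Swan unit in $R_{0i}$.
\item[(C3)] The integer $2$ is the augmentation of a Swan unit in $R_{ij}$.
\end{enumerate}
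Our main result is

\begin{thma}
A finite group $G$ acts freely and homologically trivially on some rational homology 3--sphere if and only if it is isomorphic to
\begin{enumerate}
\item[(i)] the quotient of a spherical group by a central cyclic subgroup, or
\item[(ii)] $\bG(\bn)$, where $\bn$ satisfies \textup{(C1)} and \textup{(C2)}, or
\item[(iii)] $\Gamma(\bn)$, where $\bn$ satisfies \textup{(C1)}, \textup{(C2)} and \textup{(C3)}.
\end{enumerate}
More precisely, let $1\to A\to Q\to G\to1$ be a central extension with $A$ finite cyclic and every prime factor of $|A|$ dividing $|G|$. It is the extension of such an action if and only if either $Q$ is spherical, or $Q\cong\Gamma(e,n_1,n_2,n_3)$ for some $e$ and $G$ is as in \textup{(ii)} or \textup{(iii)}. The action can then be chosen with $H_1(M;\bZ)=A$.
\end{thma}

Adem and Hambleton asked which groups of period four act in this way. Theorem A answers their question, and gives the following comparison.

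\begin{thmb}
Let $G$ have periodic cohomology of period two or four, and at most one element of order two. Then $G$ acts freely and homologically trivially on a rational homology 3--sphere if and only if it acts freely on an integral homology 3--sphere.
\end{thmb}

\begin{Remark}
For $Q(8n_1,n_2,n_3)$ this was conjectured in \cite[Conjecture 4.14]{AH}, under the additional hypothesis that the action has almost linear $k$--invariant. It was proved there for $Q(8p,q,1)$, with $p$ and $q$ prime, under that hypothesis and the vanishing of the top component of the Swan subgroup \cite[Theorem 4.16]{AH}. Neither hypothesis is needed.
\end{Remark}

One might expect every group in Theorem A to be a central quotient of a group acting freely on an integral homology sphere. This is false. Let $D_{2m}$ denote the dihedral group of order $2m$, so that $\bG(1,p,q,1)=D_{2p}\times D_{2q}$.

\begin{thmc}
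Let $p$ and $q$ be distinct odd primes with $p\equiv3\pmod 4$. Then $D_{2p}\times D_{2q}$ acts freely and homologically trivially on a rational homology 3--sphere if and only if $q\equiv1\pmod4$ and $p$ has odd order modulo $q$. The group $Q(8p,q,1)$ does so if and only if, in addition, $q\equiv1\pmod 8$.
\end{thmc}

For example, $D_6\times D_{26}$ acts freely on a manifold with the integral homology of $\mathbb{RP}^3$, while $Q(24,13,1)$ has no free, homologically trivial action on any rational homology 3--sphere. For general $\bn$ the conditions (C1)--(C3) can be decided by a finite computation with units, but we do not know an elementary closed form for them.

The closest earlier result is due to Madsen \cite[Theorem B]{Ma}. He gave number theoretic conditions equivalent to the existence of a free action of $Q(8p,q,1)$ on $\bS^{8s+3}$, $s>0$, for primes $p,q$. These conditions also produce actions on integral homology 3--spheres. Examples were found by Milgram \cite{Mg} and Bentzen \cite{Be}, and the last assertion of Theorem C overlaps with their calculations. Conditions (C1) and (C3) are modelled on Madsen's, and the use of Reidemeister torsion to evaluate the obstructions comes from his work. Theorem A extends the criterion, in dimension three, to all the groups $\Gamma(\bn)$, where the obstructions are no longer detected on the subgroups $Q(8p,q,1)$ (see \cite[\S7]{Ha}). It also treats the non-periodic groups $\bG(\bn)$. In high dimensions, comparisons in the spirit of Theorem B were studied by Davis and Weinberger \cite{DW}. Our construction starts from manifolds provided by Sawin and Wood \cite{SW}, whose homology is controlled at finitely many primes. We modify them using the arithmetic of hermitian forms, following Wall \cite{Wa} and Fr\"ohlich \cite{Fr}.

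The plan is as follows. In \S2 we describe the effect of equivariant surgery on torsion; in \S3 we derive the necessary conditions; in \S4 we construct the actions and prove Theorems A and B; and in \S5 we prove Theorem C.

\section{Torsion and equivariant surgery}

Let $H$ be a finite group. An \emph{$H$--manifold} is a closed connected oriented 3--manifold $N$ with an epimorphism $\pi_1(N)\to H$ whose associated covering, always denoted $M$, is a rational homology sphere. It determines a class $[N]\in H_3(H;\bZ)$. We write $\bZ_p$ for the $p$--adic integers, and $\det_\rho$ for the determinant in a representation with character $\rho$.

If $\rho$ has no trivial summand, let $T(\rho)=T_N(\rho)$ be the Reidemeister torsion. Our convention is that a lens space with core circles $g_1,g_2$ has torsion $(\rho(g_1)-1)(\rho(g_2)-1)$ for linear $\rho$. We put $T(1)=|H_1(N;\bZ)|^{-1}$. The following facts are standard \cite{Mi62,Mi66}.
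\begin{enumerate}
\item[(T1)] $T$ is multiplicative and Galois equivariant. On characters without trivial summand it is well defined up to a factor $\det_\rho(\pm g)$, with $\pm g$ independent of $\rho$, and $T(\bar\rho)/T(\rho)$ is such a factor. The torsion of an induced character is the torsion of the corresponding covering.
\item[(T2)] If $N$ is acyclic over a ring factor $B$ of $\bZ_pH$, then on the characters of $B$ the torsion is the determinant of a unit of $B$.
\item[(T3)] If $p\nmid|H|$ and $\rho$ is irreducible, then $T(\rho)^{-1}$ generates the order ideal of the $\rho$--part of $H_1(M;\bZ_p)$.
\end{enumerate}

Now suppose that $H$ has a unique element $z$ of order two. Let $L=L^*$ be a nonsingular hermitian matrix over $\bQ H$ or $\bQ_pH$, for the involution $g\mapsto g^{-1}$. If $\rho$ preserves a nonsingular alternating form $J$, put
$$\Pf_\rho L=\Pf(J\rho(L))/\Pf(J),$$
with $J$ repeated along the diagonal. This is independent of $J$, its square is $\det_\rho L$, and $\Pf_\rho(g^*Lg)=\det_\rho g\cdot\Pf_\rho L$. For irreducible $\rho$, let $D_L(\rho)$ be $\Pf_\rho L$ if $\rho$ is symplectic and $\det_\rho L$ otherwise.

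A \emph{discriminant function} is a Galois equivariant function $D$ from irreducible characters to nonzero real numbers. Equivalently it is a self-conjugate central unit of $\bQ H$, so it can be completed at $p$. Let $D^\sharp$ be obtained from $D$ by squaring the values at symplectic characters; thus $D_L^\sharp=\det L$. We extend these functions multiplicatively to sums of characters.

A hermitian matrix over $\bZ_2H$ is \emph{admissible} if the coefficient of $z$ in each diagonal entry is even. Equivalently, it is $X+X^*+\Delta$ with $\Delta$ diagonal over $\bZ_2$. This property is preserved by congruence, and hence by inversion. Consider a factor of $\bZ_2H$ on which a normal cyclic subgroup $C'$ of odd order has no fixed vectors. There $1=w+w^*$ for some $w\in\bZ_2C'$, so the admissible matrices are those of the form $X+X^*$. Let $\cD_p$ be the group of functions $D_L$, where $L$ is hermitian and invertible over $\bZ_pH$, and admissible if $p=2$.

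By a \emph{link} we mean a framed link in $N$ whose components have closed lifts $k_a$ in $M$. Its linking matrix is $L_{ab}=\sum_g\lk(k_a,gk_b)\,g$.

\begin{lemma}\label{surgery}
Let $N$ be an $H$--manifold with $H_1(M;\bZ)$ of odd order.
\begin{enumerate}
\item[(i)] The linking matrix $L$ of a link is admissible. Every admissible hermitian matrix congruent to $L$ modulo $\bZ H$ is the linking matrix of a homotopic link.
\item[(ii)] If $L$ is nonsingular, surgery gives an $H$--manifold $N'$ with $T_{N'}=T_N/\det L$, up to sign at the trivial character. The order of $H_1(M;\bZ)$ is multiplied by the absolute value of the determinant of $L$ in the regular representation. Over a factor of $\bZ_pH$ on which $H_1(M;\bZ_p)$ vanishes, $L$ is integral and presents $H_1(M';\bZ_p)$.
\item[(iii)] Every $H$--manifold $N'$ with $[N']=[N]$ arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
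A lift $k$ bounds a possibly non-orientable surface $F$ in $M$. In general position, $(F\cap zF)/z$ is a compact 1--manifold whose boundary is in bijection with $F\cap zk$. So $\lk(k,zk)$ is even. A crossing change alters $L_{ab}$ by $\pm g$ and $L_{ba}$ by $\pm g^{-1}$, for any chosen $g$, and a change of framing adds an integer to $L_{aa}$. This proves (i).

For (ii), compare the exact sequences of the trace of the surgery relative to its two ends. Both relative chain complexes are free and concentrated in degree two, and their bases are related by $L$.

For (iii), use $\Omega_3(BH)=H_3(H;\bZ)$ to get a connected bordism over $BH$. Since both ends surject onto $H$, the 1--handles and 3--handles can be traded for 2--handles, as in \cite[\S4]{CGO}.
\end{proof}

Let $Q(4m)=\la x,y\mid x^m=y^2,\ yxy^{-1}=x^{-1}\ra$. For a character $\chi$ of $\la x\ra$, write $\rho_\chi=\Ind\chi$. It preserves the form $J=\left(\begin{smallmatrix}0&1\\ \chi(z)&0\end{smallmatrix}\right)$.

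\begin{proposition}\label{quat}
Let $N$ be a $Q(4m)$--manifold such that $H_1(M;\bZ)$ has odd order and $[N]$ generates $H_3(Q(4m);\bZ)$. There are an integer $s>0$ prime to $2m$, a sign $\varepsilon$, and a hermitian matrix $L$ over $\bQ[Q(4m)]$, invertible and admissible at $2$, such that for $\chi\ne1$
$$T(\rho_\chi)=\chi(2-x^s-x^{-s})\cdot
\begin{cases}\varepsilon\,(\det_{\rho_\chi}L)^{-1}&\text{if }\chi(z)=1,\\
(\Pf_{\rho_\chi}L)^{-2}&\text{if }\chi(z)=-1.\end{cases}$$
If $p$ is odd and $z$ acts trivially on $H_1(M;\bZ_p)$, then the function $\chi\mapsto\Pf_{\rho_\chi}L$ is given by a unit of $\bZ_p[\la x\ra]/(z+1)$. We may replace this function by its negative.
\end{proposition}

\begin{proof}
For $r$ prime to $4m$, let $S=\bS^3/(Q(4m)\times\bZ/r)$. This is a $Q(4m)$--manifold, and $r[S]$ is the generator $[\bS^3/Q(4m)]$. So we can choose $r$ with $[S]=[N]$, and obtain $N$ from $S$ by surgery with some linking matrix $L$.

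The double covering $\bS^3/(\la x\ra\times\bZ/r)$ of $S$ is a lens space whose core circles map to $x^s$ and $x^{-s}$ for some $s$. By Lemma \ref{surgery}, $T(\rho_\chi)$ equals $\chi(2-x^s-x^{-s})/\det_{\rho_\chi}L$ up to a factor $\pm\chi(x^a)$. As $\rho_\chi=\rho_{\bar\chi}$, we have $x^a\in\{1,z\}$. If $\chi(z)=-1$ then $\rho_\chi$ is quaternionic, so $T(\rho_\chi)>0$. This gives the formula.

The covering of $S$ has first homology $\bZ/r$, with trivial action. Lemma \ref{surgery}(ii) therefore shows that $L$ is invertible at $2$, and invertible over $\bZ_p[Q(4m)]/(z+1)$ for the stated primes $p$. Taking for $\chi$ the tautological character with values in $\bZ_p[\la x\ra]/(z+1)$ gives the required unit. Finally, replacing $L$ by $L\oplus(-1)$ changes the signs of the Pfaffians and preserves the determinants $\det_{\rho_\chi}$.
\end{proof}

\begin{lemma}\label{mod4}
Let $L$ be invertible and admissible over $\bZ_2[Q(4m)]$, and let $\omega(x)=-1$.
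\begin{enumerate}
\item[(i)] If $\chi\neq1$ has odd order, then $\det_{\rho_\chi}L\equiv\det_{\rho_{\chi\omega}}L \pmod 4$, and both are squares modulo $4$.
\item[(ii)] If $m$ is even, the values of $\det L$ at the linear characters are congruent modulo $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we may write $L=X+X^*$. For $\rho=\rho_\chi$ or $\rho_{\chi\omega}$ we have $J\rho(L)=Y\pm Y^t$, where $Y=J\rho(X)$ has size $2r$, say. The two matrices $Y$ agree modulo $2$. Put $E=Y-Y^t$. Then $E$ is invertible and $\tr(E^{-1}Y^t)=-r$, so
$$\det(Y+Y^t)=\det(E+2Y^t)\equiv(1-2r)\det E\equiv(-1)^r\Pf(E)^2\pmod 4.$$
In the symmetric case $\det J=(-1)^r$. Hence in all cases $\det_\rho L\equiv\Pf(E)^2\pmod4$, and the right side depends only on $Y$ modulo $2$.

In (ii), $\lambda'(L)=\lambda(L)+2(Y+Y^t)$ with $Y$ integral, for any linear characters $\lambda,\lambda'$. Since $\lambda(L)$ is symmetric, the ratio of the determinants is congruent to $1+4\tr(\lambda(L)^{-1}Y)\equiv1$ modulo $4$.
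\end{proof}

We end with some remarks on a cyclic group $C'=\la g\ra$ of odd order $m$, with norm element $\Sigma$. Swan units are the lifts of the units of $\bZ C'/\Sigma$. Such a unit has an augmentation in $(\bZ/m)^\times$, and one lift for each integer in that residue class. A lift of augmentation $1$ is a unit of $\bZ C'$. Quotients of Swan units, and of generators of $(g-1)^2\bZ C'$, are formed in $\bZ C'/\Sigma$. For $r$ prime to $m$, the element
$$[r]=(g^{r/2}-g^{-r/2})/(g^{1/2}-g^{-1/2})\in\bZ[g+g^{-1}]$$
is a Swan unit of augmentation $r$.

Let $u\mapsto u^{(2)}$ be induced by $g\mapsto g^2$. It is the Frobenius automorphism of $\bZ_2C'$, which is a product of unramified rings. Thus $u$ is a square modulo $4$ if and only if $u^{(2)}\equiv u^2\pmod4$. This property can be tested one character at a time, in any unramified ring containing the value, and $-1$ never has it.

\begin{lemma}\label{swan}
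\textup{(i)} If the values of a Swan unit $u\in\bZ[g+g^{-1}]$ at nontrivial characters are squares modulo $4$, then its augmentation is a square modulo $m$.

\textup{(ii)} If $w\in\bQ C'$ satisfies $w^2=1$, and $w\in\bZ_pC'$ for all $p\mid m$, then $w=\pm1$.
\end{lemma}

\begin{proof}
Let $\chi$ have prime order $p$. The norm of $\chi(u)$ from $\bQ(\zeta_p)^+$ is $\pm1$ and is a square modulo $4$, so it is $1$. Modulo $p$ it is the $(p-1)/2$--th power of the augmentation. This proves (i). In (ii), the values $\chi(w)=\pm1$ agree for any two characters whose quotient has prime power order, and hence for all characters.
\end{proof}

\section{Arithmetic restrictions}

Fix $\Gamma=\Gamma(\bn)$ and put $V=Q(8)/\la z\ra$. We use the five subgroups
$$K_0=C\times\la z\ra,\qquad K_i=C\la q_i\ra,\qquad\Gamma,$$
with abelianizations $K_0$, $C_0C_i\la q_i\ra$ and $C_0\times V$. Every irreducible character of $\Gamma$ is induced from a linear character of one of them. If $f$ is a multiplicative Galois equivariant function on characters, define $f_K\in\bQ[K^{ab}]$ by $\lambda(f_K)=f(\Ind_K^\Gamma\lambda)$.

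Let $\epsilon_i$ be the linear character with kernel $K_i$, and $\psi$ the irreducible character of degree two of $Q(8)$. The \emph{support} of an irreducible character is the set $I$ of indices $a$ for which $C_a$ acts nontrivially. The character is real exactly when $0\notin I$ and $|I|\le2$. It is then symplectic if $z$ acts as $-1$, and orthogonal with Schur index one otherwise. Let $c_a\in C_a$ be the square root of $t_a$, and put $\mu_a=c_a+c_a^{-1}$ and $x_i=q_ic_i$. The quotient $\Gamma/C_0C_jC_k$ is $Q(8n_i)$, with $x=x_i$.

We normalize the torsion of a $\Gamma$--manifold by requiring that it be real, and that each $T(\epsilon_i)$ lie in $2^{\bZ}(1+4\bZ_2)$. This is possible. Indeed, evaluating $T(\bar\rho)=\det_\rho(\pm g)T(\rho)$ at the three $\epsilon_i$ shows that the sign is $+$ and that we may take $g\in C_0$. A square root of $g$ makes $T$ real, and an element of $\pm Q(8)$ adjusts the three signs.

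Let $F^\pm\in\bQ C$ be the images of $T_{K_0}$ under $z\mapsto\pm1$, except that $F^+$ is given the value $0$ at the trivial character. They are $W$--invariant.

Call $N$ \emph{regular} if $H_1(M;\bZ)$ has odd order and the following hold for each $p\mid n$: the group $\Gamma$ acts trivially on $H_1(M/z;\bZ_p)$; this homology vanishes unless $p\mid n_0$; and $H_1(M/K_0;\bZ_p)$ is cyclic. The \emph{principal} factor of $\bZ_p[K^{ab}]$ is the local factor carrying the trivial character.

\begin{lemma}\label{integral}
Let $N$ be regular and $p\mid 2n$. Let $\mathfrak o$ be a non-principal local factor of $\bZ_p[K^{ab}]$, where $K$ is one of the five subgroups. If $p$ is odd and $z=-1$ in $\mathfrak o$, assume that $z$ acts trivially on $H_1(M;\bZ_p)$. Then $T_K$ is a unit in $\mathfrak o$, with one exception: if $p\mid n_j$, $K\ne K_0,K_j$, and $\mathfrak o=\bZ_p$ belongs to $\epsilon_j$, then $n_jT_K$ is a unit. Moreover $F^+$ generates $(t-1)^2\bZ_pC$.
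\end{lemma}

\begin{proof}
The element $T_K$ is the torsion of $M/K$ for the covering $M/[K,K]$. By regularity, the homology of this covering has no $\mathfrak o$--component, except when $p\mid n_j$ and $C_j\subset[K,K]$. In that case the Sylow $p$--subgroup of $C_j$ appears in degree one, with action through $\epsilon_j$, and $p\nmid|K^{ab}|$. Now apply (T2) and (T3).

It remains to consider $F^+$ on the principal factor $\bZ_pP$ of $\bZ_pC$, where $P\neq1$ is the Sylow $p$--subgroup. The mod $p$ Betti numbers of $M/K_0$ are all $1$. So its minimal chain complex over the local ring $\bZ_pP$ has rank one in each degree. The first differential generates the augmentation ideal, and by duality so does the third. At nontrivial characters the second differential vanishes, and the torsion is the product of the other two, times the value of a unit of $\bZ_pP$.
\end{proof}

\begin{lemma}\label{two}
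Let $N$ be regular.
\begin{enumerate}
\item[(i)] $T(\epsilon_i)\in2(1+4\bZ_2)$, and Proposition \ref{quat} holds for the quotient $Q(8n_i)$ with $\varepsilon=1$.
\item[(ii)] If $\chi\ne1$ is a character of $C_i$ and $\omega(q_i)=-1$, then $\chi\omega(T_{K_i})$ is a square modulo $4$.
\item[(iii)] $F^-|_{ij}=U^2$ for some $U\in\bQ[C_iC_j]$. The values of $U$ at nontrivial characters are units at $2$, and its augmentation is twice a unit at $2$. It is a unit in $\bZ_p[C_iC_j]$ for every odd $p$ such that $z$ acts trivially on $H_1(M;\bZ_p)$.
\item[(iv)] $-\chi(F^+)\equiv\chi(F^-)\pmod4$ for every character $\chi\neq1$ of $C_iC_j$.
\item[(v)] $\xi(F^+)$ is a square modulo $4$ for every character $\xi\neq1$ of $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $N$ as a $Q(8n_i)$--manifold, and $M/K_k$ as a manifold over $K_k/C_0C_k=Q(4n_in_j)$. In both cases the covering is a $\bZ_{(2)}$--homology sphere, and its quotient by $z$ is a $\bZ_{(p)}$--homology sphere for each odd $p$ dividing the order of the group. So the classes generate $H_3$, and Proposition \ref{quat} applies.

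For $Q(8n_i)$ we have $\rho_\omega=\epsilon_j+\epsilon_k$. By Lemma \ref{mod4}(ii), $T(\epsilon_j)T(\epsilon_k)\in4\varepsilon(1+4\bZ_2)$. This holds for each $i$, so the normalization gives (i). Let $\chi\neq1$ be a character of $C_i$, and put $\mu=\chi(c_i^s+c_i^{-s})$. By Lemma \ref{mod4}(i), $T(\rho_\chi)$ and $T(\rho_{\chi\omega})$ are $2-\mu$ and $2+\mu$ times squares modulo $4$. Since $2+\mu$ is a square, (ii) follows. Since $\mu^2-4\equiv\mu^2$, we also see that $-\chi(F^+)$ is a square modulo $4$.

For $Q(4n_in_j)$ write $x^s=zu^2$, with $u$ a generator of $C_iC_j$. Then (iii) holds, with $U$ equal to $u+u^{-1}$ divided by the Pfaffian. By Lemma \ref{mod4}(i), $-\chi(F^+)\equiv\varepsilon\chi(F^-)\pmod4$ for $\chi\ne1$. Taking $\chi$ to be a character of $C_i$ or of $C_j$ shows that $\varepsilon=1$, since $-1$ is not a square modulo $4$. This proves (iv).

Finally $\xi(T_\Gamma)=h_0+h_1q_1+h_2q_2+h_3q_3$ is integral at $2$ by Lemma \ref{integral}. The product of its values at the four characters of $V$ is
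$$\xi(F^+)=(h_0^2+h_1^2-h_2^2-h_3^2)^2-4(h_0h_1-h_2h_3)^2 ,$$
which proves (v).
\end{proof}

We will twice use the following observation. If the 2--primary part of $H_1(M;\bZ)$ is cyclic, then the corresponding covering of the rational homology sphere $M$ has first homology of odd order. This holds because the pro--$2$ completion of $\pi_1(M)$ is then finite cyclic.

\begin{theorem}\label{necessary}
If $\bG(\bn)$ or $\Gamma(\bn)$ acts freely and homologically trivially on a rational homology 3--sphere, then \textup{(C1)} and \textup{(C2)} hold. In the second case \textup{(C3)} also holds.
\end{theorem}

\begin{proof}
Let $G$ be the group, $M_0$ the manifold, and $A\to Q\to G$ the extension of the action. Since $Q$ is periodic, its Sylow 2--subgroup is $Q(8)$. The preimage of $C$ is abelian, hence cyclic. So $Q\cong\Gamma(e,n_1,n_2,n_3)$, and $|A|$ is prime to $n_1n_2n_3$. The 2--primary part of $A$ is trivial if $G=\Gamma$ and has order two if $G=\bG$. Let $M$ be $M_0$ or its double covering accordingly. Then $N=M_0/G$ is a regular $\Gamma$--manifold, and $\Gamma$ acts trivially on $H_1(M/z;\bZ_p)$ for every odd $p$. By (T3), $T$ is a unit away from $2n$ on all nontrivial irreducible characters of $\bG$.

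\smallskip
\emph{Condition} (C1). By Lemmas \ref{integral} and \ref{two}, $\Phi=-F^+$ is a $W$--invariant generator of $(t-1)^2\bZ C$, and each $\Phi|_{ij}$ is a square modulo $4$. Write $\Phi|_i=(\eta_i-2)v_i$ and $\Phi|_0=(2-\eta_0)v_0$, with Swan units $v_a\in\bZ[\eta_a]$. Since $\eta_a-2=\mu_a^2-4$, Lemmas \ref{two} and \ref{swan} show that the augmentation of $v_a$ is a square $r_a^2$ modulo $n_a$. Replacing $t_a$ by $t_a^{r_a}$ divides $v_a$ by $[r_a]^2$. This replacement is harmless, because automorphisms of $C$ commute with $W$. So we may assume that $v_a$ is a unit of augmentation $1$ which is a square modulo $4$, and we divide $\Phi$ by $v_0v_1v_2v_3$.

Now $\Phi|_{0i}=(\eta_i-\eta_0)v_{0i}$, where the Swan unit $v_{0i}\in R_{0i}$ has value $1$ at the nontrivial characters of $C_0$ and of $C_i$. Its augmentation is therefore $1$ modulo $n_0n_i$, and we may take it to be a unit with $v_{0i}|_0=v_{0i}|_i=1$. Dividing $\Phi$ by $v_{01}v_{02}v_{03}$ leaves each $\Phi|_{ij}$ unchanged and gives (C1).

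\smallskip
\emph{Condition} (C2). The valuations of $T(\epsilon_i)$ are now known at all primes, and its sign is normalized, so $T(\epsilon_i)=2/n_i^*$. Let $f\in\bQ[C_0C_i]$ be the image of $T_{K_i}$ under $q_i\mapsto-1$, and put $\gamma=(\eta_0+\eta_i)/f$. By Lemma \ref{integral}, $\gamma$ is a unit in $\bZ_p[C_0C_i]$ for $p\mid n_0n_i$, and its values at nontrivial characters are units at every prime. Its augmentation is
$$4/\bigl(T(\epsilon_j)T(\epsilon_k)\bigr)=(n_jn_k)^*.$$
As $\gamma$ is $W$--invariant, it is a Swan unit in $R_{0i}$. By Lemma \ref{two}(ii), the values of $\gamma|_i=\mu_i^2/f|_i$ at nontrivial characters are squares modulo $4$. Lemma \ref{swan}(i) completes the proof of (C2).

\smallskip
\emph{Condition} (C3). If $G=\Gamma$, the element $U$ of Lemma \ref{two}(iii) is a unit at every odd prime. So it is a Swan unit of augmentation $\pm2$. Its square is $W$--invariant, and hence so is $U$, by Lemma \ref{swan}(ii).
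\end{proof}

The next statement is essentially contained in \cite[\S4]{AH}.

\begin{proposition}\label{list}
If $A\to Q\to G$ is the extension of an action, then $Q$ is spherical or $Q\cong\Gamma(e,n_1,n_2,n_3)$.
\end{proposition}

\begin{proof}
Milnor \cite[\S3]{Mi57} listed the groups of period dividing four with at most one involution. Those which are not spherical are the groups $\Gamma(e,n_1,n_2,n_3)$ and the products of a cyclic group with a group of type B or C, in the terminology of \cite{AH}. Groups of type B or C have even order and no central elements of odd order other than $1$. This settles the case where $|G|$ is odd.

If $|G|$ is even, let $A'$ be the odd part of $A$. By the observation above, $Q/A'$ acts freely on a $\bZ_{(2)}$--homology 3--sphere. By \cite[Corollary 1]{Mi57} its involutions are central. So $Q$ has only one involution and is on the list. A factor of type B or C would embed in $Q/A'$. Lee \cite[Corollaries 4.15 and 4.17]{Le} proved that these groups cannot act freely on a $\bZ_{(2)}$--homology 3--sphere.
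\end{proof}

\section{Construction of the actions}

We first reduce the realization of a given torsion to local questions.

\begin{proposition}\label{realize}
Let $N$ be a $\Gamma$--manifold with $H_1(M;\bZ)$ of odd order. Let $D$ be a discriminant function which lies in $\cD_p$ for all $p\mid2n$, and suppose that $D^\sharp/T_N$ is integral at all other primes. Then there is a link with $D_L=D$ such that, for each $p\mid 2n$, the matrix $L$ is invertible over $\bZ_p\Gamma$ and the lifts of the components vanish in $H_1(M;\bZ_p)$.
\end{proposition}

\begin{proof}
We first choose hermitian matrices $L_p$ over $\bQ_p\Gamma$ with $D_{L_p}=D$. For $p\mid2n$ they are given by hypothesis.

For $p\nmid2n$, the ring $\bZ_p\Gamma$ is a product of matrix algebras over unramified rings. By Morita equivalence, the linking form on $H_1(M;\bZ_p)$ splits into cyclic pieces and hyperbolic pairs of cyclic pieces. Lift each piece in the obvious way, and add unimodular summands to make the lattice free. This gives a matrix $L_p'$, congruent modulo $\bZ_p\Gamma$ to the linking matrix of some elements of $H_1(M;\bZ_p)$, whose determinant has the same valuations as $T_N$. So $D/D_{L'_p}$ is integral. It is the function of an integral $1\times1$ matrix $L_p''$: in each factor, scale one line, or one symplectic plane, of an orthogonal splitting. Put $L_p=L_p'\oplus L_p''$. Adding identity blocks, we may assume that all the $L_p$ have the same size $r\geq3$. Almost all of them are invertible over $\bZ_p\Gamma$.

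We claim that there is a hermitian matrix $L_0$ over $\bQ\Gamma$ with $D_{L_0}=D$, such that $L_p=g_p^*L_0g_p$ for matrices $g_p$ of reduced norm one. We treat each simple factor of $\bQ\Gamma$ separately, using the classification of forms in \cite[Chapters 6 and 10]{Sc}.

In a symplectic factor we are dealing with hermitian forms over a quaternion algebra. Every Pfaffian is attained by a diagonal form, and over a $p$--adic field there is one form of each rank. Comparing Pfaffians shows that $g_p$ has reduced norm one.

In a unitary factor the centre is totally imaginary, so all its nonzero elements are reduced norms. By Landherr's theorem there is a form with the prescribed determinant, and over a $p$--adic field forms are classified by rank and determinant. The reduced norm of $g_p$ has norm one, and can be made equal to one by composing with an isometry.

In an orthogonal factor we are dealing with quadratic forms over a totally real field. The local forms have a common global determinant, and almost all their Hasse invariants are trivial. As $r\ge3$, we can choose signatures at the real places which are compatible with the determinant and with Hilbert reciprocity. So a global form exists \cite[72:1]{OM}. Then $\det g_p=\pm1$ at each place, and a reflection corrects the sign. This proves the claim.

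For almost all $p$ we may replace $L_p$ by $L_0$ and take $g_p=1$. By strong approximation \cite[Theorem 7.12]{PR}, there is a matrix $g$ over $\bQ\Gamma$ of reduced norm one with $g_p^{-1}g\in GL_r(\bZ_p\Gamma)$ for all $p$. Then $L=g^*L_0g$ is integrally congruent to every $L_p$. Hence it is admissible, and modulo $\bZ\Gamma$ it is the linking matrix of $r$ elements of $H_1(M;\bZ)$ of order prime to $2n$. Now apply Lemma \ref{surgery}(i).
\end{proof}

The next two lemmas give criteria for membership in $\cD_p$. In both, $D$ is a discriminant function and $\delta=D^\sharp$.

\begin{lemma}\label{odd}
Let $p\mid n$. Then $D\in\cD_p$ if the following hold.
\begin{enumerate}
\item[(a)] $\delta_K$ is a unit of $\bZ_p[K^{ab}]$ for each of the five subgroups $K$.
\item[(b)] Let $(K,E)$ be $(K_i,C_i\la q_i\ra)$ or $(K_0,C_iC_j\la z\ra)$. On the characters $\chi$ of the quotient $E$ of $K$ with $\chi(z)=-1$, the function $D(\Ind_K^\Gamma\chi)$ is given by a unit of $\bZ_pE/(z+1)$.
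\end{enumerate}
\end{lemma}

\begin{proof}
The functions in $\cD_p$ satisfy (a) and (b), as one sees by inducing the tautological characters. Write $\Gamma=P\rtimes\Gamma'$, with $P$ the Sylow $p$--subgroup. As in the last proof, some invertible $1\times1$ hermitian matrix over $\bZ_p\Gamma'$ realizes $D$ on the characters trivial on $P$. So we may assume that $D=1$ on those characters. Then each $\delta_K$ is $1$ modulo the augmentation ideal of $P$, and all values of $D$ are $1$ modulo the maximal ideal.

Regard $y_i=\delta_{K_i}$ as an element of $\bZ_p[C_0C_i\la q_i\ra]\subset\bZ_p\Gamma$, and let $y_i'$ be its image under $q_i\mapsto-q_i$. Then
$$\det\nolimits_\rho\delta_{K_0}=\delta(\rho)\prod_i\delta(\rho\epsilon_i),\qquad
\det\nolimits_\rho(y_i/y_i')=\frac{\delta(\rho)\,\delta(\rho\epsilon_i)}{\delta(\rho\epsilon_j)\,\delta(\rho\epsilon_k)}.$$
For the second formula, restrict $\rho$ to $K_i$. A constituent of degree two is unchanged by twisting with $\epsilon_j$, so it contributes $1$ to both sides. For a linear constituent the formula is the definition of $y_i$.

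Therefore $X=\delta_{K_0}\prod_i(y_i/y_i')$ has determinant $\delta^4$. It lies in the pro--$p$ group of units congruent to $1$ modulo the augmentation ideal of $P$, so it has an eighth root $Y$ there. The matrix $L=Y^*Y$ satisfies $D_L^8=D^8$. Both functions are $1$ modulo the maximal ideal, so $D_L=D$.
\end{proof}

The ring $\bZ_2\Gamma$ is a product of factors indexed by the supports $I$, and $\cD_2$ is the corresponding product of groups.

\begin{lemma}\label{even}
The component of $D$ with support $I$ lies in $\cD_2$ in each of the following cases.
\begin{enumerate}
\item[(a)] $I=\emptyset$; $\delta(\lambda)\equiv1\pmod4$ for the four characters $\lambda$ of $V$; $D(\psi)$ is a unit; and $\sum_\lambda\delta(\lambda)\equiv4D(\psi)\pmod{16}$.
\item[(b)] $I=\{i,j\}$; the values of $D$ are units; and the images of $\delta_{K_0}$ under $z\mapsto\pm1$ are congruent modulo $4$.
\item[(c)] $I=\{0,i\}$ and $\delta_{K_i}$ is a unit on this support, or $|I|\ge3$ and $\delta_{K_0}$ is a unit on this support.
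\item[(d)] $I=\{0\}$, and $\delta$ is the determinant of a unit of $O[Q(8)]$, where $O=\bZ_2C_0/\Sigma$.
\end{enumerate}
In \textup{(d)}, record a function by its values $h$ on the characters $\xi\lambda$ and $\nu$ on the characters $\xi\psi$, where $\xi\ne1$ runs over the characters of $C_0$. It is the determinant of a unit if and only if $h\in O[V]^\times$, $\nu\in O$, and $4\nu\equiv\sum_\lambda\lambda(h)^2\pmod{16}$.
\end{lemma}

\begin{proof}
(a) Take the $1\times1$ matrix $a+2bz+\sum_ia_i(q_i+q_i^{-1})$, where
$$a+2b=\tfrac14\sum_\lambda\delta(\lambda),\qquad a-2b=D(\psi),\qquad 8a_i=\delta(1)+\delta(\epsilon_i)-\delta(\epsilon_j)-\delta(\epsilon_k).$$
The hypotheses make $a$, $b$ and the $a_i$ integral.

(b) Let $\Omega$ be the factor of $\bZ_2[C_iC_j]$ with support $I$, and $\Omega^+$ its self-conjugate subring. For a unit $v\in\Omega^+$ and $w\in\Omega$, the element $v+(1+z)wq_k$ is hermitian and admissible. In the representations of degree two of $K_k$, it has determinant $v^2-4w\bar w$ when $z=1$ and Pfaffian $v$ when $z=-1$. Since $w\bar w$ can be any unit on each local factor, direct sums of such elements realize every pair $(v',v)$ of units with $v'\equiv v^2\pmod 4$. Inducing to $\Gamma$ takes norms from $\Omega^+$ to $\Omega^W$. This extension is \'etale, so the norm is onto on units, and on units congruent to $1$ modulo $4$.

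(c) Let $K$ be $K_i$ or $K_0$ respectively. The group generated by $\Gamma/K$ and inversion acts freely on the characters of $C$ with support $I$, and it fixes $\delta_K$. So $\delta_K$ is the norm, under this group, of a unit $b$ in the same factor of $\bZ_2[K^{ab}]$. Regard $b$ as an element of $\bZ_2\Gamma$, and take $L=b^*b$.

(d) Let $b=\sum(a_g+a'_gz)g$, where $g$ runs over $1,q_1,q_2,q_3$. Then $h=\sum(a_g+a_g')g$ and
$$\nu=\sum(a_g-a'_g)^2\equiv\sum(a_g+a'_g)^2=\tfrac14\sum_\lambda\lambda(h)^2\pmod4.$$
Conversely, every unit $h$ lifts. The element $1+(1-z)a(1+q_1)$ has $h=1$ and $\nu=1+4a+8a^2$, and these values fill $1+4O$. This proves the last assertion.

The ring $O$ is \'etale over its self-conjugate subring. So a self-conjugate $h$ is a norm $h'\bar h'$, and a self-conjugate element of $1+4O$ is a norm from $1+4O$. It follows that $\delta=\det(b^*b)$ for a unit $b$.
\end{proof}

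For the rest of the construction assume (C1) and (C2). Let $e$ be a multiple of $n_0$ with the same prime factors. We write down the torsion which the desired action will have.

\begin{lemma}\label{target}
There is a real Galois equivariant multiplicative function $T^*$ with the following description. There are Swan units $\alpha_i\in\bZ[\eta_0]$, $\beta_i\in\bZ[\eta_i]$ and $\gamma_i\in R_{0i}$, and elements $U_{ij}\in\bQ R_{ij}$ and $\Psi\in\bQ C$, such that $T^*(1)=\pm1/(4e)$, with either sign, and at nontrivial characters
\begin{align*}
T^*(\xi\epsilon_i)&=\xi(\kappa/\alpha_i), & T^*(\xi)&=\xi\bigl((\kappa-4/\kappa)\alpha_1\alpha_2\alpha_3\bigr),\\
T^*_{K_i}&=(\mu_0-x_i-x_i^{-1})\,u_i(\gamma_i), & T^*_{K_0}&=-\tfrac{1+z}2\,\Phi+\tfrac{1-z}2\,\Psi .
\end{align*}
Here $\xi$ is a character of $C_0$, $\kappa=c_0^{1/2}+c_0^{-1/2}$, and
$$u_i(\gamma)=1+\tfrac14(\gamma+\gamma^{-1}-2)(1+z)+\tfrac14(\gamma-\gamma^{-1})(q_i+q_i^{-1}).$$
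These elements have the following properties.
\begin{enumerate}
\item[(a)] $\alpha_i$ and $\gamma_i$ have augmentations $n_i^*$ and $(n_jn_k)^*$, and $\gamma_i|_0=\alpha_j\alpha_k$. At nontrivial characters, $\gamma_i|_i=\beta_i^2$ and $\alpha_i,\beta_i,\gamma_i\equiv1\pmod2$.
\item[(b)] $U_{ij}$ and $\Psi$ are units at each $p\mid n$, and $\Psi|_{ij}=U_{ij}^2$. The augmentation of $U_{ij}$ is $2$. At nontrivial characters, $U_{ij}^2\equiv\Phi|_{ij}\pmod4$ and $\Psi\equiv\Phi\pmod2$.
\item[(c)] At primes not dividing $2n$, the function $1/T^*$ is integral, and it is a unit on the characters of $\bG$. If \textup{(C3)} holds it is a unit on all characters.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\alpha_i=[n_i^*]$ and $\beta_i=[r]$, where $r^2\equiv(n_jn_k)^*\pmod{n_i}$, and with $\gamma_i$ as in (C2). Multiplying $\gamma_i$ by units of $\bZ[\eta_0]$ and $\bZ[\eta_i]$ of augmentation $1$, we obtain the required restrictions. Then replace each of these Swan units $v$ by the lift of $v^2/v^{(2)}$ with the same augmentation as $v$. This gives (a).

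Let $\Psi_0$ be the lift of $\Phi^{(2)}/\Phi$ with augmentation $4$. It is a $W$--invariant Swan unit, with $\Psi_0|_{0i}=\eta_0+\eta_i$ and $\Psi_0|_i=\mu_i^2$. At nontrivial characters $\Psi_0\equiv\Phi\pmod2$. We now choose $U_{ij}$ with restrictions $\mu_i$ and $\mu_j$.

Suppose that (C3) holds, and let $U_0$ be the given Swan unit. After multiplying it by units of $\bZ[\eta_i]$ and $\bZ[\eta_j]$, we may assume that it has these restrictions. Then $U_0^2/\Psi_0|_{ij}$ is a unit restricting to $1$ on $C_i$ and $C_j$. Write it as $v^{(2)}$, and put $U_{ij}=U_0/v$. At nontrivial characters $U_{ij}^2\equiv\Phi|_{ij}\pmod 2$. Both sides are squares modulo $4$, so the congruence holds modulo $4$.

Without (C3), let $U_{ij}$ agree with $\mu_i\mu_j/2$ on the characters of $C_i$ and of $C_j$. On the other characters use the Chinese remainder theorem to make $U_{ij}^{-1}$ an algebraic integer, close to $2/(\mu_i\mu_j)$ at each $p\mid n$, and with $U_{ij}^2\equiv\Phi|_{ij}\pmod4$.

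In either case put
$$\Psi=\Psi_0\prod_{i<j}\bigl(U_{ij}^2/\Psi_0|_{ij}\bigr).$$
Then (b) holds, and $\Psi|_{0i}=\eta_0+\eta_i$.

It remains to check that the formulas for $T^*$ are consistent. The element $u_i(\gamma)$ has the values $\gamma,\gamma^{-1},1,1$ at $q_i=1,-1,\pm\sqrt{-1}$. So the product of $T^*_{K_i}$ with its image under $q_i\mapsto-q_i$ is $\eta_0-z\eta_i$, which agrees with $T^*_{K_0}$. On the characters of $C_0$, the values of $T^*_{K_i}$ at $q_i=1$ and $q_i=-1$ are $(\kappa^2-4)\alpha_j\alpha_k$ and $\kappa^2/(\alpha_j\alpha_k)$, as required. The value $T^*(\xi\psi)=\xi(\mu_0)$ is independent of $i$. Property (c) is clear from the formulas.
\end{proof}

Our starting manifolds come from Sawin and Wood \cite[\S8]{SW}. They show that every group $H=Q(8a,b,c)\times\bZ/d$, with $a,b,c,d$ odd and pairwise coprime, lies in the closure of the set of profinite completions of closed oriented 3--manifold groups. Thus, given any bound, there is a closed oriented 3--manifold $N$ with an epimorphism $\pi_1(N)\to H$ such that all quotients of $\pi_1(N)$ of order below the bound are quotients of $H$. If $H_1(M;\bZ/p)\neq0$, a simple quotient of this module gives a quotient of $\pi_1(N)$ of order greater than $|H|$ and at most $|H|p^{|H|}$. So there are $H$--manifolds for which $|H_1(M;\bZ)|$ is prime to any given integer.

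\begin{theorem}\label{sufficient}
Let $Q=\Gamma(e,n_1,n_2,n_3)$, and assume \textup{(C1)} and \textup{(C2)}. Then $\bG(\bn)$ acts freely and homologically trivially on a rational homology 3--sphere whose first homology is the kernel of $Q\to\bG(\bn)$, and the extension of the action is $Q$. If \textup{(C3)} holds, the same is true for $\Gamma(\bn)$.
\end{theorem}

\begin{proof}
\emph{Step 1: choice of a starting manifold.} Let $r$ be a product of distinct primes, one from each class in $(\bZ/8n)^\times$. Choose a $(Q\times\bZ/r)$--manifold $N_1$ whose covering has first homology of order prime to $2n$. For each prime $l\mid r$, let $N_l$ be its $l$--fold cyclic covering.

Regard $N=N_1$ or $N_l$ as a $Q$--manifold, and hence as a $\Gamma$--manifold. At the primes dividing $2n$, the group $H_1(M;\bZ)$ is the kernel $A'$ of $Q\to\Gamma$, with trivial action. So $N$ is regular. Put $\delta=T_N/T^*$ and
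$$d(N)=\delta(1)\delta(\epsilon_1)\delta(\epsilon_2)\delta(\epsilon_3).$$
The four factors are units at the primes dividing $2n$, by Lemmas \ref{integral} and \ref{two} and the equality $|Q^{ab}|=4e$. By Lemma \ref{integral}, $-F^+/\Phi$ is a unit of $\bZ_pC/\Sigma$ for each $p\mid n$. Let $a(N)\in(\bZ/8n)^\times$ be congruent to its augmentation modulo $n$, and to $1$ modulo $8$. We claim that $l$ and the sign of $T^*(1)$ can be chosen so that
\begin{equation}\label{match}
d(N_l)\equiv a(N_l)\pmod{8n}.
\end{equation}

Use the normalized torsion of $N_1$ as a $(\Gamma\times\bZ/r)$--manifold, and define $b\in\bQ C$ by
$$\chi(b)=\prod_\zeta T_{N_1}\bigl(\zeta\otimes\Ind_{K_0}^\Gamma\chi\bigr),$$
where $\chi(z)=1$ and $\zeta$ runs over the characters of $\bZ/r$ of order $l$. By (T2), $b$ is a unit at every prime dividing $2n$. For $\chi=1$ the factors at $\zeta$ and $\bar\zeta$ agree. So the augmentation $b_1$ of $b$ is the square of a rational number, and $b_1\equiv1\pmod8$.

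By (T1), passing from $N_1$ to $N_l$ multiplies $F^+$ by $b$. No sign enters, because $\det_\rho(\pm g)=1$ for $g\in Q(8)$ and $\rho$ induced from $K_0$. Decomposing the rational chain complex of $N_l$ under $\bZ/l$ also gives
$$|H_1(N_l;\bZ)|=l\,|H_1(N_1;\bZ)|\prod_\zeta|T_{N_1}(\zeta)|^{-1},$$
where the factor $l$ is the degree of the covering on $H_3$. Hence $a(N_l)=b_1a(N_1)$ and $d(N_l)=\pm b_1d(N_1)/l$. Since $l$ runs through all classes modulo $8n$, the claim follows. Fix $N=N_l$ satisfying \eqref{match}.

\smallskip
\emph{Step 2: square roots.} We define a discriminant function $D$ with $D^\sharp=\delta$. Only the symplectic characters need attention.

Those of degree two are the characters $\rho_\chi$ of the quotients $Q(8n_i)$ with $\chi(z)=-1$. On them $T^*(\rho_\chi)=\chi(2-x_i-x_i^{-1})$. Let $s$ and $L_i$ be given by Proposition \ref{quat}, and put $\sigma_i=\sum_{|a|<s/2}x_i^a$. Then $\sigma_i^2(2-x_i-x_i^{-1})=2-x_i^s-x_i^{-s}$, so we may define
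$$D(\rho_\chi)=\chi(\sigma_i)/\Pf_{\rho_\chi}L_i .$$
We have $\delta(\epsilon_i)\equiv1\pmod4$ and $d(N)\equiv1\pmod8$. Hence $\delta(1)\equiv1\pmod4$ and $\sum_\lambda\delta(\lambda)\equiv4\pmod8$. Choose the signs of the three Pfaffians so that they give the same value $D(\psi)$, and so that $\sum_\lambda\delta(\lambda)\equiv4D(\psi)\pmod{16}$.

The symplectic characters of degree four are induced from characters $\chi$ of $C_iC_j\la z\ra$ with $\chi(z)=-1$. Define $D(\Ind\chi)=\chi(U/U_{ij})$, where $U$ is given by Lemma \ref{two}(iii) and has positive augmentation. This formula remains true when $\chi$ is trivial on $C_j$, where $\Ind\chi$ is a sum of two characters of degree two. Indeed, both sides are then given by units of $\bZ_pC_i$ for all $p\mid n_i$, they have the same square, and both are positive at the trivial character of $C_i$. So Lemma \ref{swan}(ii) applies.

\smallskip
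\emph{Step 3: the primes $p\mid n$.} Condition (b) of Lemma \ref{odd} holds by Step 2, Proposition \ref{quat} and Lemma \ref{target}(b). For condition (a), first take $K=K_0$. On the factor $z=-1$, the element $\delta_{K_0}$ is the unit $F^-/\Psi$. On the factor $z=1$ it is $-F^+/\Phi$ at nontrivial characters, and $d(N)$ at the trivial character. This is a unit of $\bZ_pC$ by \eqref{match}.

Now let $K$ be $K_i$ or $\Gamma$. The formulas of Lemma \ref{target} show that $T^*_K$ is a unit in each non-principal factor, except in the exceptional factor of Lemma \ref{integral}, where $n_jT^*_K$ is a unit. So $\delta_K$ is a unit in all the non-principal factors. In the principal factor, $\delta_K$ is the image of $\delta_{K_0}$ divided by the components of $\delta_K$ belonging to the nontrivial characters of $K/K_0$. Hence it is a unit there too, and $D\in\cD_p$.

\smallskip
\emph{Step 4: the prime $2$.} We check each support $I$. Note that $u_i(\gamma)$ is integral at $2$ when $\gamma\equiv1\pmod2$.

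For $I=\emptyset$, use Step 2 and Lemma \ref{even}(a). For $I=\{i\}$, Lemma \ref{two}(i) shows that $D$ is the function of the admissible matrix
$$L_i^{-1}\oplus(\sigma_i)\oplus(u_i(\beta_i)^{-1}).$$
For $I=\{i,j\}$, use Lemmas \ref{two}(iv), \ref{target}(b) and \ref{even}(b). For $I=\{0,i\}$ or $|I|\ge3$, the relevant elements $T_K$ and $T^*_K$ are units by Lemmas \ref{integral} and \ref{target}, and Lemma \ref{even}(c) applies.

For $I=\{0\}$, the function $T_N$ is the determinant of a unit by (T2). List the values of a function at $1,\epsilon_i,\epsilon_j,\epsilon_k$ and $\psi$. Then $T^*$ is the product of
$$(\kappa-4/\kappa,\ \kappa,\ \kappa,\ \kappa;\ \kappa^2-2)\qquad\text{and the three functions}\qquad(\alpha_i,\ \alpha_i^{-1},\ 1,\ 1;\ 1).$$
The corresponding elements $h$ are $\kappa-\kappa^{-1}(1+q_1+q_2+q_3)$ and
$$1+\tfrac14(\alpha_i+\alpha_i^{-1}-2)(1+q_i)+\tfrac14(\alpha_i-\alpha_i^{-1})(q_j+q_k),$$
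which are units of $O[V]$. The sums $\sum_\lambda\lambda(h)^2$ are $4(\kappa^2-2)+16/\kappa^2$ and $4+(\alpha_i-\alpha_i^{-1})^2$. So the congruence in Lemma \ref{even} holds, and part (d) applies. Thus $D\in\cD_2$.

\smallskip
\emph{Step 5: surgery.} By Lemma \ref{target}(c), $D^\sharp/T_N=1/T^*$ is integral away from $2n$. Perform surgery on the link given by Proposition \ref{realize}. Its components have closed lifts in the $Q$--covering, so the epimorphism to $Q$ passes to the new manifold $N'$. Let $M'$ be the $\Gamma$--covering of $N'$. Then $H_1(M';\bZ)$ surjects equivariantly onto $A'$, and its order at the primes dividing $2n$ is unchanged. So at those primes it equals $A'$.

At the other primes, $T_{N'}$ has the same valuations as $T^*$. By (T3) and Lemma \ref{target}(c), $H_1(M'/z;\bZ_p)=0$ for $p\nmid 2n$. Hence $H_1(M'/z;\bZ)=A'\times\la z\ra$, and $\bG$ acts trivially on it. If (C3) holds, then $H_1(M';\bZ)=A'$ in the same way.
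\end{proof}

\begin{proof}[Proof of Theorem A]
The centre of $\Gamma(e,n_1,n_2,n_3)$ is $\bZ/e\times\la z\ra$, so its central quotients are the groups $\Gamma(\bn)$ and $\bG(\bn)$ with $n_0\mid e$. Necessity follows from Proposition \ref{list} and Theorem \ref{necessary}. If $Q$ is spherical, then $Q/A$ acts on $\bS^3/A$ as required. The remaining cases are Theorem \ref{sufficient}.
\end{proof}

\begin{proof}[Proof of Theorem B]
A free action on an integral homology 3--sphere preserves orientation, so it is homologically trivial. For the converse, note that $G$ is on Milnor's list. Products of cyclic groups with groups of type B or C are excluded by \cite[Proposition 4.7]{AH}, and spherical groups act on $\bS^3$. If $G=\Gamma(\bn)$, then (C1)--(C3) hold by Theorem \ref{necessary}. Theorem \ref{sufficient} with $e=n_0$ gives an action on an integral homology sphere.
\end{proof}

\section{Groups involving two odd primes}

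Let $\bn=(1,p,q,1)$, with $p$ and $q$ prime. Put $\theta_p=\zeta_p+\zeta_p^{-1}$ and $\theta_q=\zeta_q+\zeta_q^{-1}$. Let $\mathcal O=\bZ[\theta_p,\theta_q]$, with ideals $\mathfrak p=(\theta_p-2)$ and $\mathfrak q=(\theta_q-2)$. Evaluation at characters identifies $R_{12}$ with the ring of quadruples
$$(u_1,u_p,u_q,u_{pq})\in\bZ\times\bZ[\theta_p]\times\bZ[\theta_q]\times\mathcal O$$
such that $u_1\equiv u_p$ and $u_q\equiv u_{pq}$ modulo $\mathfrak p$, while $u_1\equiv u_q$ and $u_p\equiv u_{pq}$ modulo $\mathfrak q$. The element $\eta_1-\eta_2$ generates $(t-1)^2\bZ C$, and $\theta_q-\theta_p$ is a unit. It follows that (C1) holds if and only if there is a unit $\phi\in\mathcal O$ which is a square modulo $4$ and satisfies
\begin{equation}\label{phi}
\phi\equiv\theta_q-2\pmod{\mathfrak p},\qquad\phi\equiv\theta_p-2\pmod{\mathfrak q}.
\end{equation}
By quadratic reciprocity, (C2) says that $p$ and $q$ are squares modulo each other.

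\begin{proof}[Proof of Theorem C]
Put $m=(p-1)/2$, which is odd. Suppose that (C1) and (C2) hold. Then $q\equiv1\pmod4$ by reciprocity. Let $k$ and $k'$ be the largest subfields of 2--power degree in $\bQ(\theta_q)$ and $\bQ(\zeta_q)$.

The field $k$ has odd narrow class number. Indeed, the Galois group over $\bQ$ of its narrow 2--class field is a 2--group with cyclic abelianization, so it is cyclic. This class field therefore lies in $k'$, and $k'/k$ is ramified at $q$.

The norm of $\phi$ to $k$ is a unit and a square modulo $4$. Its square root generates an extension unramified at all finite primes, so it is a square. By \eqref{phi}, it is congruent modulo $p$ to $\nu^m$, where $\nu$ is the norm of $\theta_q-2$ from $\bQ(\theta_q)$ to $k$. Hence $\nu$ is a square modulo $p$. Since $\bQ(\zeta_q)=\bQ(\sqrt{\theta_q-2})$ and $[\bQ(\theta_q):k]$ is odd, we have $k'=k(\sqrt\nu)$. So the primes above $p$ split in $k'/k$. As $k'/\bQ$ is cyclic of 2--power degree, $p$ splits completely in $k'$. This means that $p$ has odd order modulo $q$.

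Conversely, suppose that $q\equiv1\pmod4$ and that $p$ has odd order modulo $q$. Then (C2) holds. Let $\mathcal S$ be the image of the squares of units of $\mathcal O$ in $(\mathcal O/\mathfrak p)^\times\times(\mathcal O/\mathfrak q)^\times$. It suffices to show that $v=(\theta_q-2,\theta_p-2)$ lies in $\mathcal S$. The unit $\varpi=\theta_q-\theta_p$ maps to $(\theta_q-2,2-\theta_p)$, so $v^2\in\mathcal S$. We have $p=(2-\theta_p)^mu^2$ for a cyclotomic unit $u$, and therefore
$$-p\equiv(\theta_p-2)\,(\varpi^{(m-1)/2}u)^2\pmod{\mathfrak q}.$$
Now $-p$ is a square modulo $q$, so it is congruent modulo $\mathfrak q$ to the square of a cyclotomic unit of $\bZ[\theta_q]$. Hence some $v'\in\mathcal S$ has the same second coordinate as $v$.

The ring $\mathcal O/\mathfrak p$ is a product of fields which contain $\zeta_q$ and have order congruent to $3$ modulo $4$. The first coordinates of $v$ and $v'$ are squares there, so they have odd order. Thus $v/v'$ has odd order and its square lies in $\mathcal S$. It follows that $v\in\mathcal S$.

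It remains to analyze (C3) when $q\equiv1\pmod4$. Let $u\in R_{12}$ be a Swan unit. The absolute norm of $u_{pq}$ is $\pm1$. Modulo $q$ it is the $(q-1)/2$--th power of the norm of $u_p$, so it is $1$. Modulo $p$ it is the $m$--th power of the norm of $u_q$, so $u_q$ has norm $1$. Hence $u_1$ is a square modulo $q$, and (C3) forces $q\equiv1\pmod8$. Conversely, if $q\equiv1\pmod 8$ then $\pm2\equiv r^2\pmod{pq}$ for some $r$. The Swan unit
$$(t_1^r+t_1^{-r}-t_2^r-t_2^{-r})/(\eta_1-\eta_2)$$
has augmentation $r^2$, so (C3) holds. Theorems \ref{necessary} and \ref{sufficient} complete the proof.
\end{proof}

\begin{remark}
By the Chebotarev theorem there are infinitely many primes $q\equiv5\pmod8$ for which $3$ is a fourth power, the first being $13$. For each of them $D_6\times D_{2q}$ acts and $Q(24,q,1)$ does not. Any periodic central extension of the first group contains the second. So $D_6\times D_{2q}$ is not a central quotient of a group acting freely on an integral homology 3--sphere. In particular, the existence problem for the non-periodic groups does not reduce to the one for groups of period four.
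\end{remark}

\begin{remark}
The central factor matters too. The group $Q(24,313,1)$ acts, since $3$ has order $39$ modulo $313$. But (C2) fails for $\bn=(5,3,313,1)$: by the last paragraph of the proof, the augmentation of a Swan unit in $R_{01}$ is a square modulo $5$, and $313$ is not. So neither $Q(24,313,1)\times\bZ/5$ nor $D_6\times D_{626}\times\bZ/5$ acts freely and homologically trivially on a rational homology 3--sphere.
\end{remark}

\end{document}
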